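\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hen}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\FA}{\mathcal{F}_{\mathcal{A}}}
\newcommand{\WA}{W_{\mathcal{A}}}
\newcommand{\ZA}{Z_{\mathcal{A}}}
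\newcommand{\eps}{\varepsilon}
\newcommand{\sbs}{\subseteq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Free spaces of differential operators]{On the complementability of free spaces of differential operators in their biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a homogeneous differential operator with constant coefficients on $\R^n$. The bounded solutions of $\A u=0$ form the dual of a Banach space $\FA$, which is the Lipschitz-free space over $\ell_2^n$ when $\A$ is the curl. We prove that, whenever $\A$ has constant rank, $\FA$ is $1$-complemented in its bidual and has property (X). This covers the preduals of the Sobolev spaces $\dot W^{k,\infty}$ of all orders, which are therefore unique. For arbitrary $\A$, we show that $\FA$ is $L$-embedded only if the equation says that $u$ does not depend on some of the variables. Finally, we solve the complementability problem for scalar unknowns: if the characteristic cone is a finite union of subspaces, then $\FA$ is isomorphic to $L_1$ or $\R$, and otherwise it contains $c_0$.
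\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a Lipschitz-free space is complemented in its bidual is a basic question of the nonlinear theory of Banach spaces, since such a projection allows one to turn Lipschitz retractions into linear ones. The first positive answer in dimension greater than one was given by C\'uth, Kalenda, and Kaplick\'y \cite{CKK}: the space $\F(\ell_2^n)$ is $1$-complemented in its bidual. Two recent results show the limits of this theorem. Braga, Gartland, Lancien, Motakis, Perneck\'a, and Schlumprecht proved that $\F(X)$ is not $L$-embedded for any Banach space $X$ of dimension at least two \cite[Theorem A]{BGLMPS} (see also \cite{BGLMPS2}). C\'uth and Kalenda \cite{CK} proved that, for separable $X$, the space $\F(X)$ is complemented in its bidual precisely when $X$ is isomorphic to a Hilbert space. The latter closes the approach to the Lipschitz rigidity of $\ell_1$ through the bidual of $\F(\ell_1)$, and we make no progress on that rigidity problem here.

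In this paper, we ask what makes the theorem of \cite{CKK} true and how far it reaches. Up to a constant, a Lipschitz function on $\R^n$ is the same as a bounded vector field with vanishing curl. We replace the curl by an arbitrary homogeneous system of linear differential equations with constant coefficients. No metric space and no lattice operations are then available, so McShane extensions and De Leeuw representations cannot be used. Nevertheless, complementability holds for every system of constant rank, and so does uniqueness of the predual, which is one of the strongest consequences of $L$-embeddability. We also determine all systems for which $L$-embeddability holds, and all systems with a scalar unknown for which complementability holds. In the latter case, the only obstruction is curvature of the characteristic cone.

We first fix the terminology and then state the results.

\subsection{$L$-embeddability and property (X)}\label{ss:X}
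All Banach spaces are real. A Banach space $Y$ is \emph{$L$-embedded} if $Y^{**}=Y\oplus_1 S$ for some subspace $S$; see \cite[Chapter IV]{HWW}. A series $\sum_j u_j$ in $Y^*$ is \emph{weakly unconditionally Cauchy} if its finite signed sums are uniformly bounded. Such a series converges in the weak$^*$ topology. Following Godefroy and Talagrand \cite{GT}, we say that $Y$ has \emph{property (X)} if every $\varphi\in Y^{**}$ satisfying
\begin{equation}\label{eq:X}
\Big\langle w^*\text{-}\sum_j u_j,\varphi\Big\rangle=\sum_j\langle u_j,\varphi\rangle
\end{equation}
for all such series belongs to $Y$.

Property (X) is an isomorphic invariant and passes to closed subspaces. It implies that $Y$ is the \emph{strongly unique predual} of $Y^*$, that is, every linear isometry from $Y^*$ onto a dual space is weak$^*$ continuous (see \cite{GT,God}). It also implies Pe\l czy\'nski's property (V*), and hence weak sequential completeness \cite{Edg}. Pfitzner \cite{Pf} proved that separable $L$-embedded spaces have property (X).

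\subsection{The free space of a differential operator}
Let $E\neq\{0\}$ and $F$ be finite-dimensional Euclidean spaces. Throughout, $\A$ is an operator
\[
\A u=\sum_{|\alpha|=k}A_\alpha\,\partial^\alpha u,\qquad u\colon\R^n\to E,
\]
where $k\geq1$ and the $A_\alpha\colon E\to F$ are linear maps. Its \emph{symbol} and its \emph{characteristic cone} are
\[
\sA(\xi)\coloneqq\sum_{|\alpha|=k}\xi^\alpha A_\alpha\quad\text{ and }\quad \ZA\coloneqq\{\xi\in\R^n:\ker\sA(\xi)\neq\{0\}\}.
\]
We say that $\A$ has \emph{constant rank} if the rank of $\sA(\xi)$ is the same for all $\xi\neq0$. This is the usual hypothesis in the theory of compensated compactness \cite{Mur}. The space of bounded distributional solutions
\[
\WA\coloneqq\{u\in L_\infty(\R^n;E):\A u=0\}
\]
is weak$^*$ closed. So it is the dual of the separable space
\[
\FA\coloneqq L_1(\R^n;E)/(\WA)_\perp,
\]
which we call the \emph{free space of $\A$}.

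If $\A$ is the curl, then the gradient identifies $\Lip_0(\ell_2^n)$ with $\WA$, and $\FA=\F(\ell_2^n)$ isometrically \cite{CKK17}. If $\A$ is the curl acting on one index of symmetric tensors of order $l$, then $\ker\sA(\xi)=\R\,\xi^{\otimes l}$ and $\WA$ is the homogeneous Sobolev space $\dot W^{l,\infty}(\R^n)$. In this case $\FA$ is a Lipschitz-free space of order $l$. Bounded closed differential forms, bounded divergence-free fields, and bounded symmetric gradients also arise from operators of constant rank. The wave operator does not have constant rank.

\subsection{Our main results}

\begin{thmA}[Proved as Theorem \ref{thm:A} in \S\ref{sec:rank}]
If $\A$ has constant rank, then $\FA$ is $1$-complemented in $\FA^{**}$ and has property (X). In particular, $\FA$ is the strongly unique predual of $\WA$.
\end{thmA}

Apart from the value of the projection constant, the statement is isomorphic, so it holds for every norm on $E$. For the curl, its first assertion is the theorem of \cite{CKK}, of which we obtain a short proof. In that case property (V*) is known \cite{APQ}, and so is the uniqueness of the predual (see \cite{Ali}). For smooth functions of higher order, the closest earlier results known to us concern weak sequential completeness and Pe\l czy\'nski's properties \cite{Bou,Sac}.

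The spaces in Theorem A are almost never $L$-embedded. The next theorem needs no assumption on the rank.

\begin{thmB}[Proved as Theorem \ref{thm:B} in \S\ref{sec:L}]
The space $\FA$ is $L$-embedded if and only if there is a linear subspace $V\sbs\R^n$ such that $\sA(\xi)=0$ for $\xi\in V$ and $\sA(\xi)$ is injective for $\xi\notin V$. In this case $\FA=L_1(V;E)$.
\end{thmB}

For the curl, this is the case $X=\ell_2^n$ of \cite[Theorem A]{BGLMPS}. Our last theorem shows that the rank hypothesis cannot be removed from Theorem A, and gives a complete answer when the unknown is scalar.

\begin{thmC}[Proved as Theorems \ref{thm:c0} and \ref{thm:scalar} in \S\ref{sec:curv}]
If $\ZA$ is not a finite union of linear subspaces, then $\FA$ contains an isomorphic copy of $c_0$. If $E=\R$, the following are equivalent.
\begin{enumerate}
\item $\FA$ is complemented in its bidual.
\item $\FA$ has property (X).
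\item $\FA$ contains no isomorphic copy of $c_0$.
\item $\ZA$ is a finite union of linear subspaces.
\item $\FA$ is isomorphic to $L_1[0,1]$ or to $\R$.
\end{enumerate}
\end{thmC}

For example, the free space of the wave operator is isomorphic to $L_1$ in one space dimension and contains $c_0$ in all higher dimensions. Theorems A and C do not decide complementability when $\dim E\geq2$, the rank is not constant, and $\ZA$ is a finite union of subspaces (possibly $\R^n$ itself). We leave that case open.

Let us describe the proofs. The product of a solution with a smooth cutoff function is not a solution. However, if $\A$ has constant rank and the solution is small in the weak$^*$ sense, then the product is uniformly close to a solution. This is a weak$^*$ version of the tightness condition of Cole and Gamelin \cite{CG}, whose consequences for Banach space properties were developed in \cite{Bou,Sac}. It implies that the vector measures which act weak$^*$ continuously on continuous solutions, the analogues of Henkin measures, form a module over the bounded Borel functions. Every such closed module is the range of a pointwise orthogonal projection. For the curl, the ranges of these projections play the role of the decomposability bundles of Alberti and Marchese \cite{AM}, and the idea of projecting pointwise comes from \cite{CKK}. Property (X) follows from a telescoping construction with nested cutoff functions.

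For Theorem B we use, as in \cite{BGLMPS}, a functional concentrated on a set of lower dimension together with a weak$^*$ continuous functional concentrated on the same set. Our choice is the jump across a characteristic hyperplane, which makes it unnecessary to study supports. The copy of $c_0$ in Theorem C comes from Riesz products, as in the classical theory of Sidon sets (see \cite{GM}). The positive part of Theorem C is a complementation result for certain ideals of $L_1(\R^n)$. Results of this kind go back to Alspach, Matheson, and Rosenblatt \cite{AMR}, and we give a direct proof of the one we need.

\section{Preliminaries}

We write $\langle u,\varphi\rangle$ for the action of a functional $\varphi$ on a vector $u$, and $[f]$ for the class in $\FA$ of $f\in L_1(\R^n;E)$. The closed unit ball of a Banach space $Y$ is $B_Y$. For the theorems of Bessaga--Pe\l czy\'nski, Sobczyk, and Phillips, and for Pe\l czy\'nski's decomposition method, we refer to \cite{AK}.

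\subsection{Plane waves and the spectrum of a solution}
The space $\WA$ is translation invariant and contains the constants. It also contains the plane waves
\begin{equation}\label{eq:wave}
x\mapsto b(x\cdot\xi)\,e,\qquad\text{where } b\in L_\infty(\R),\ \xi\neq0,\ e\in\ker\sA(\xi).
\end{equation}
The cone $\ZA$ is the zero set of the homogeneous polynomial $\det(\sA^*\sA)$. If $u\in\WA$, then $\sA\widehat u=0$, so $\det(\sA^*\sA)\,\widehat u=0$ and
\begin{equation}\label{eq:spec}
\supp\widehat u\sbs\ZA.
\end{equation}
For a subspace $V\sbs\R^n$, we identify $L_\infty(V;E)$ with the space of functions in $L_\infty(\R^n;E)$ which are invariant under translations by $V^\perp$. We write $\Delta_hu=u(\cdot+h)-u$.

\begin{lemma}\label{lem:diff}
Suppose that $\ZA=V_1\cup\dots\cup V_l$, where the $V_i$ are linear subspaces. Then $\Delta_{h_1}\cdots\Delta_{h_l}u=0$ for all $u\in\WA$ and all $h_i\in V_i^\perp$.
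\end{lemma}

\begin{proof}
The tempered distribution $\widehat u$ has some finite order $N$. The function $\prod_j(e^{ih_j\cdot\xi}-1)^{N+1}$ vanishes on $\ZA$ together with its derivatives of order at most $N$, so its product with $\widehat u$ is zero \cite[Theorem 2.3.3]{Hor}. Thus $\Delta_{h_1}^{N+1}\cdots\Delta_{h_l}^{N+1}u=0$. If $v$ is bounded and $\Delta_h^2v=0$, then $v(\cdot+jh)=v+j\Delta_hv$ for all $j\geq 1$, which forces $\Delta_hv=0$. Hence every exponent can be lowered to $1$.
\end{proof}

\subsection{Potentials}
The following construction is due to Rai\c t\u a \cite{Rai}.

\begin{lemma}\label{lem:pot}
Suppose that $\A$ has constant rank $r\geq1$, and let $d=2kr$. There are a scalar polynomial $q$ and a symmetric matrix polynomial $\sB$, both homogeneous of degree $d$, with the following properties. For $\xi\neq0$, we have $q(\xi)>0$ and $\sB(\xi)/q(\xi)$ is the orthogonal projection onto $\ker\sA(\xi)$. The operator $\B=\sB(\partial)$ satisfies $\A\B=0$, and $\B u=q(\partial)u$ whenever $\A u=0$.
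\end{lemma}

\begin{proof}
Let $S=\sA^*\sA$, and let $\lambda_1,\dots,\lambda_r$ be the nonzero eigenvalues of $S(\xi)$. Up to sign, their elementary symmetric functions $\sigma_0,\dots,\sigma_r$ are coefficients of the characteristic polynomial of $S(\xi)$, so they are polynomials in $\xi$. Put
\[
q=\sigma_r\quad\text{ and }\quad\sB=\prod_{i=1}^r(\lambda_i-S)=\sum_{j=0}^r\sigma_{r-j}(-S)^j.
\]
The first formula for $\sB$ shows that it equals $q$ on $\ker S=\ker\sA$ and vanishes on the orthogonal complement. The second shows that $\sB-q=\mathbb{D}\sA$ for some matrix polynomial $\mathbb{D}$.
\end{proof}

\subsection{Pseudolocal spaces}
Let $\Omega$ be a locally compact separable metric space, and let $m$ be a $\sigma$-finite Borel measure on $\Omega$ with full support. For a weak$^*$ closed subspace $W\sbs L_\infty(m;E)$, we put
\[
W_*\coloneqq L_1(m;E)/W_\perp\quad\text{ and }\quad W_0\coloneqq W\cap C_0(\Omega;E).
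\]
The weak$^*$ topology on $W$ and on $W_0$ is always the one inherited from $L_\infty(m;E)$. It is metrizable on bounded sets, and weak$^*$ convergent sequences are bounded.

\begin{definition}
We say that $W$ is \emph{pseudolocal} if the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $B_{W_0}$ is weak$^*$ dense in $B_W$.
\item\label{P2} If $g\in C_0(\Omega)$ and $(u_j)_j$ is a weak$^*$ null sequence in $W$, then $\dist(gu_j,W)\to0$. If, moreover, all $u_j$ lie in $W_0$, then $\dist(gu_j,W_0)\to0$.
\end{enumerate}
\end{definition}

It suffices to verify \ref{P2} for $g$ in a dense subset of $C_0(\Omega)$.

\begin{lemma}\label{lem:ext}
Assume \ref{P1}. The restriction map $R\colon W_*\to W_0^*$ is an isometry. Its range consists of those $\psi\in W_0^*$ such that $\langle u_j,\psi\rangle\to0$ for every weak$^*$ null sequence $(u_j)_j$ in $W_0$.
\end{lemma}

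\begin{proof}
By \ref{P1}, $R$ is an isometry, and the elements of its range clearly have the stated property. Conversely, a functional $\psi$ with this property is uniformly weak$^*$ continuous on $B_{W_0}$. Its continuous extension to $B_W$ is affine and odd, so it is the restriction of a linear functional on $W$. This functional belongs to $W_*$ by the Banach--Dieudonn\'e theorem.
\end{proof}

\section{Projections from the bidual}

Let $\M=C_0(\Omega;E)^*$ be the space of finite $E$-valued Borel measures with the total variation norm. We call a norm closed subspace $\Hen\sbs\M$ a \emph{module} if $g\nu\in\Hen$ for all $\nu\in\Hen$ and $g\in C_0(\Omega)$. By density, we then have $g\nu\in\Hen$ for all $g\in L_1(|\nu|)$.

\begin{lemma}\label{lem:module}
Every module $\Hen\sbs\M$ is the range of a projection on $\M$ of norm at most one.
\end{lemma}

\begin{proof}
Let $\mu$ be a finite positive measure. The space $\{f\in L_2(\mu;E):f\mu\in\Hen\}$ is closed and invariant under multiplication by bounded Borel functions. Since these multiplications are self-adjoint, they commute with the orthogonal projection $Q$ onto this space. Applying $Q$ to the constant functions, we obtain a Borel field $p_\mu(x)$ of operators on $E$ with $Qf=p_\mu f$ for all $f$. As $Q=Q^*=Q^2$, almost every $p_\mu(x)$ is an orthogonal projection. By considering $f/(1+|f|)$, we see that, for $f\in L_1(\mu;E)$,
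\begin{equation}\label{eq:field}
f\mu\in\Hen\quad\text{ if and only if }\quad p_\mu f=f\ \ \mu\text{-a.e.}
\end{equation}

Suppose that $\mu=w\mu'$ with $w\in L_1(\mu')$, and let $e\in E$. The measures $(p_\mu e)\mu$ and $(p_{\mu'}e)w\mu'$ belong to $\Hen$. Applying \eqref{eq:field} for $\mu'$ to the first and for $\mu$ to the second, we get $p_{\mu'}p_\mu e=p_\mu e$ and $p_\mu p_{\mu'}e=p_{\mu'}e$ $\mu$-a.e. So $p_\mu$ and $p_{\mu'}$ have the same range, and hence coincide, $\mu$-a.e.

Any two finite positive measures are absolutely continuous with respect to their sum. Therefore the formula $\Pi(f\mu)=(p_\mu f)\mu$ gives a well-defined linear map on $\M$. It has norm at most one, and by \eqref{eq:field} it is a projection onto $\Hen$.
\end{proof}

\begin{theorem}\label{thm:proj}
If $W$ is pseudolocal, then $W_*$ is $1$-complemented in its bidual $W^*$.
\end{theorem}

\begin{proof}
Let $\Hen$ be the set of $\nu\in\M$ such that $\int u_j\cdot d\nu\to0$ for every weak$^*$ null sequence $(u_j)_j$ in $W_0$. This is a closed subspace containing $W_0^\perp$. If $(u_j)_j$ is such a sequence and $g\in C_0(\Omega)$, then \ref{P2} gives $v_j\in W_0$ with $\|gu_j-v_j\|\to0$. The sequence $(v_j)_j$ is again weak$^*$ null, so $\int gu_j\cdot d\nu\to0$ for $\nu\in\Hen$. Thus $\Hen$ is a module.

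The projection onto $\Hen$ given by Lemma \ref{lem:module} fixes $W_0^\perp$. So it induces a contractive projection $\overline\Pi$ of $W_0^*=\M/W_0^\perp$ onto $\Hen/W_0^\perp$, which equals $R(W_*)$ by Lemma \ref{lem:ext}. The required projection is $\varphi\mapsto R^{-1}\overline\Pi(\varphi|_{W_0})$.
\end{proof}

\section{Property (X) for preduals of pseudolocal spaces}

\begin{lemma}\label{lem:key}
Let $W$ be pseudolocal, and let $\varphi\in W^*$ satisfy \eqref{eq:X} for every weakly unconditionally Cauchy series in $W$. If $(v_j)_j\sbs B_{W_0}$ converges weak$^*$ to $u\in W$, then $\langle v_j,\varphi\rangle\to\langle u,\varphi\rangle$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\langle u-v_j,\varphi\rangle$ has a limit $b$, and we must show that $b=0$. Fix $\eps>0$.

\medskip\noindent\textbf{Step 1.} \emph{A compact set of uniform convergence.}
Extend $\varphi$ to a bounded functional on $L_\infty(m;E)$, still denoted $\varphi$. Let $\lambda$ be the sum of the moduli of its coordinates with respect to an orthonormal basis of $E$. This is a positive functional on $L_\infty(m)$ with
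\[
|\langle w,\varphi\rangle|\leq\langle|w|,\lambda\rangle\quad\text{ for all }w\in L_\infty(m;E).
\]
Let $\mu$ be the finite measure which represents $\lambda$ on $C_0(\Omega)$.The continuous functions $v_j$ are bounded in $L_2(\mu;E)$. By Mazur's theorem, we may replace them by convex combinations of their tails and assume that they converge $\mu$-a.e. This changes neither $u$ nor $b$. By Egorov's theorem and regularity, the convergence is uniform on a compact set $K$ with $\mu(\Omega\setminus K)<\eps$. After passing to a subsequence,
\begin{equation}\label{eq:egorov}
|v_i-v_j|<2^{-j}\quad\text{ on }K,\text{ for all }i>j.
\end{equation}
Put $w_j=u-v_j$. This sequence is weak$^*$ null, and $\|w_j\|\leq2$.

\medskip\noindent\textbf{Step 2.} \emph{Nested cutoff functions.}
We construct continuous functions $0\leq h_1\leq h_2\leq\dots\leq1$ with compact supports disjoint from $K$, indices $n_1<n_2<\cdots$, and elements $z_j\in W$ such that
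\begin{enumerate}[label=(\alph*)]
\item $h_j\to1$ pointwise on $\Omega\setminus K$,
\item $\|z_j-(1-h_j)w_{n_j}\|\leq2^{-j}$, and
\item $h_{j+2}=1$ on $C_j\coloneqq\{x\in\Omega:|v_{n_j}(x)-v_{n_{j+1}}(x)|\geq2^{-j}\}$.
\end{enumerate}
The choices are made in the order $h_1,n_1,h_2,n_2,\dots$. Given $h_j$, property \ref{P2} provides $n_j$ and $z_j$ satisfying (b). The set $C_j$ is compact because $v_{n_j}-v_{n_{j+1}}\in C_0(\Omega;E)$, and it is disjoint from $K$ by \eqref{eq:egorov}. So Urysohn's lemma gives (c). We arrange (a) at the same time, using an exhaustion of $\Omega\setminus K$ by compact sets.

\medskip\noindent\textbf{Step 3.} \emph{The series $\sum_j(z_j-z_{j+1})$.}
Let $g_j=1-h_j$. By (c),
\begin{align*}
|g_jw_{n_j}-g_{j+1}w_{n_{j+1}}|&\leq2(g_j-g_{j+1})+g_{j+1}|v_{n_j}-v_{n_{j+1}}|\\
&\leq2(g_j-g_{j+1})+2(g_{j+1}-g_{j+2})+2^{-j}.
\end{align*}
Together with (b), this gives $\sum_j|z_j-z_{j+1}|\leq7$ almost everywhere. So the series is weakly unconditionally Cauchy.

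If $f\in L_1(m;E)$, then $g_jf\to\mathbf 1_Kf$ in norm by (a), and hence $\int w_{n_j}\cdot g_jf\,dm\to0$. Therefore $(z_j)_j$ is weak$^*$ null, and the weak$^*$ sum of the series is $z_1$. Now \eqref{eq:X} says that $\langle z_j,\varphi\rangle\to0$. On the other hand,
\[
|\langle w_{n_j}-z_j,\varphi\rangle|\leq2\langle h_j,\lambda\rangle+2^{-j}\|\varphi\|\leq2\eps+2^{-j}\|\varphi\|.
\]
Thus $|b|\leq2\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{theorem}\label{thm:X}
If $W$ is pseudolocal, then $W_*$ has property (X).
\end{theorem}

\begin{proof}
Let $\varphi$ be as in Lemma \ref{lem:key}. The case $u=0$ of that lemma and Lemma \ref{lem:ext} give $y\in W_*$ which agrees with $\varphi$ on $W_0$. Given $u\in B_W$, use \ref{P1} to choose $v_j\in B_{W_0}$ converging weak$^*$ to $u$. Then
\[
\langle u,\varphi\rangle=\lim_j\langle v_j,\varphi\rangle=\lim_j\langle v_j,y\rangle=\langle u,y\rangle.\qedhere
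\]
\end{proof}

\section{Operators of constant rank}\label{sec:rank}

In this section $\Omega=\R^n$ and $m$ is the Lebesgue measure.

\begin{proposition}\label{prop:pseudo}
Suppose that $\A$ has constant rank and that the spaces $\ker\sA(\xi)$, $\xi\neq0$, span $E$. Then $W=\WA$ is pseudolocal.
\end{proposition}

\begin{proof}
If the rank is zero, then $W=L_\infty(\R^n;E)$ and the statement is clear. Otherwise, let $q$, $\B$, and $d$ be as in Lemma \ref{lem:pot}.

\medskip\noindent\textbf{Step 1.} \emph{Cutting off a solution.}
Let $\rho$ be a real even Schwartz function such that $\widehat\rho$ has compact support and equals $1$ near the origin. Define $\kappa$ by
\[
\widehat\kappa(\xi)=\frac{1-\widehat\rho(\xi)}{q(i\xi)},
\]
so that $q(\partial)\kappa=\delta_0-\rho$. Decompose $\widehat\kappa$ by a smooth dyadic partition of unity. By homogeneity, the part of $\partial^\alpha\kappa$ with frequencies of order $2^j$ has $L_1$-norm at most $C2^{j(|\alpha|-d)}$, and only finitely many negative $j$ occur. Hence $\partial^\alpha\kappa\in L_1$ whenever $|\alpha|<d$.

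Let $u\in W$. Then $\A(\kappa*u)=0$, so $\B(\kappa*u)=u-\rho*u$. For $g\in C_c^\infty(\R^n)$, the Leibniz rule gives
\begin{equation}\label{eq:Tg}
T_gu\coloneqq\B\big(g\,(\kappa*u)\big)=gu-g\,(\rho*u)+\sum_{|\alpha|<d}C^g_\alpha\,(\partial^\alpha\kappa*u).
\end{equation}
Here the entries of the matrices $C_\alpha^g$ are fixed linear combinations of derivatives of $g$ of order $d-|\alpha|\geq1$. All convolutions on the right are bounded and continuous. Since $\A\B=0$, the function $T_gu$ is a compactly supported element of $W$. It belongs to $W_0$ if $u$ is continuous.

\medskip\noindent\textbf{Step 2.} \emph{Proof of \ref{P2}.}
If $(u_j)_j$ is weak$^*$ null and $f\in L_1(\R^n)$, then the functions $f*u_j$ are equicontinuous and tend to zero pointwise. So they tend to zero uniformly on compact sets. By \eqref{eq:Tg}, $\|gu_j-T_gu_j\|\to0$.

\medskip\noindent\textbf{Step 3.} \emph{If $h\in L_1(\R^n;E)$ annihilates $W_0$, then it annihilates $W$.}
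Since $\B\psi\in W_0$ for every test function $\psi$, we have $\sB(\xi)\widehat h(\xi)=0$ for all $\xi$. So $\widehat h(t\xi)$ is orthogonal to $\ker\sA(\xi)$ for $\xi\neq0$ and $t>0$. Letting $t\to0$ and using the spanning hypothesis, we get $\int h=0$.

Let $u\in W$ be continuous, and fix $g\in C_c^\infty(\R^n)$ with $g(0)=1$. By \eqref{eq:Tg}, the functions $T_{g(\cdot/s)}u\in W_0$ converge boundedly and pointwise to $u-\rho*u$ as $s\to\infty$. Hence
\[
\langle u,h\rangle=\langle\rho*u,h\rangle=\langle u,\rho*h\rangle.
\]
The same holds with $\rho$ replaced by $\rho_t=t^{-n}\rho(\cdot/t)$. Since $\int h=0$, we have $\|\rho_t*h\|_1\to0$ as $t\to\infty$, and so $\langle u,h\rangle=0$. By mollification, the continuous elements of $W$ are weak$^*$ dense in $W$, which completes this step.

\medskip\noindent\textbf{Step 4.} \emph{Proof of \ref{P1}.}
Let $f\in L_1(\R^n;E)$ and $s=\sup\{\langle u,f\rangle:u\in B_{W_0}\}$. By the bipolar theorem, it suffices to show that $\|[f]\|\leq s$. The Hahn--Banach theorem gives $\nu\in\M$ such that $\|\nu\|=s$ and $\nu-f$ annihilates $W_0$.

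Let $(\eta_\eps)$ be a standard even mollifier. Convolution with $\eta_\eps$ preserves $W_0$, so the integrable function $\eta_\eps*(\nu-f)$ annihilates $W_0$. By Step 3, $[\eta_\eps*f]=[\eta_\eps*\nu]$, and this class has norm at most $s$. It remains to let $\eps\to0$.
\end{proof}

\begin{theorem}\label{thm:A}
If $\A$ has constant rank, then $\FA$ is $1$-complemented in $\FA^{**}$ and has property (X).
\end{theorem}

\begin{proof}
Let $E_0$ be the span of the spaces $\ker\sA(\xi)$, $\xi\neq0$. If $E_0=E$, apply Proposition \ref{prop:pseudo} and Theorems \ref{thm:proj} and \ref{thm:X}.

Otherwise the rank is positive. Write $u\in\WA$ as $u'+u''$, where $u'$ takes values in $E_0$ and $u''$ in $E_0^\perp$. By Lemma \ref{lem:pot}, $q(\partial)u=\B u$ takes values in $E_0$, so $q(\partial)u''=0$. Thus the Fourier transform of $u''$ is supported at the origin, and the bounded function $u''$ is constant. It follows that
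\[
\FA=\F_{\A'}\oplus_2E_0^\perp,
\]
where $\A'$ is the restriction of $\A$ to $E_0$-valued functions. The first summand is absent if $E_0=\{0\}$, and is otherwise covered by the previous paragraph. Both conclusions pass to an $\ell_2$-sum with a finite-dimensional space.
\end{proof}

The abstract theorems also apply to inhomogeneous Sobolev spaces and to Whitney's trace spaces. Identify $f\in W^{k,\infty}(\R^n)$ with its jet $Jf=(\partial^\alpha f)_{|\alpha|\leq k}$, and use the Euclidean norm on the values of the jet. For a set $S\sbs\R^n$, let $C^{k-1,1}(S)$ be the space of restrictions to $S$ of functions in $W^{k,\infty}(\R^n)$, with the quotient norm.

\begin{corollary}
For $k,n\geq1$, the natural predual of $W^{k,\infty}(\R^n)$ is $1$-complemented in its bidual and has property (X). For every $S\sbs\R^n$, the space $C^{k-1,1}(S)$ has a strongly unique predual.
\end{corollary}

\begin{proof}
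The jets form a weak$^*$ closed subspace of $L_\infty$. Mollification does not increase the norm, and multiplication by a smooth cutoff function $g(\cdot/s)$ with $0\leq g\leq1$ increases it at most by a factor $1+O(1/s)$. This gives \ref{P1}.

For $g\in C_c^\infty(\R^n)$, the difference $J(gf)-gJf$ has compact support and involves only derivatives of $f$ of order less than $k$. Along a weak$^*$ null sequence, these derivatives tend to zero locally uniformly by the Arzel\`a--Ascoli theorem. This gives \ref{P2}, and Theorems \ref{thm:proj} and \ref{thm:X} apply.

Finally, $C^{k-1,1}(S)$ is the dual of the closed span of the evaluations at points of $S$. These evaluations lie in the predual of $W^{k,\infty}(\R^n)$, and property (X) passes to subspaces.
\end{proof}

\section{\texorpdfstring{$\FA$ is $L$-embedded only in the trivial cases}{The free space is L-embedded only in the trivial cases}}\label{sec:L}

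The main point is that $L$-embeddability rules out any regularity of solutions across a characteristic hyperplane.

\begin{lemma}\label{lem:mult}
Suppose that $\FA$ is $L$-embedded, and let $\xi\in\ZA$ be a unit vector. Then $\WA$ is invariant under multiplication by $b(x\cdot\xi)$ for every bounded smooth function $b\colon\R\to\R$.
\end{lemma}

\begin{proof}
Use orthogonal coordinates $x=(x',t)$ with $t=x\cdot\xi$. If $n=1$, the variable $x'$ ranges over a point of mass one. Write $\A=\sum_{i=0}^k\partial_t^i\A_i$, where each $\A_i$ differentiates only in $x'$. If all the $\A_i$ vanish on $\WA$, then the lemma follows, because they commute with multiplication by $b(t)$. Suppose they do not, and let $j$ be the largest index such that $\A_j$ does not vanish on $\WA$. Since $\A$ vanishes on $\WA$, we have $j\geq1$.

\medskip\noindent\textbf{Step 1.} \emph{A weak$^*$ continuous trace.}
For $\psi\in C_c^\infty(\R^{n-1};F)$ and $u\in\WA$, define bounded functions of $t$ by
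\[
g_{u,i}(t)=\int u(x',t)\cdot\A_i^*\psi(x')\,dx'.
\]
Choose $\psi$ so that $g_{u,j}\neq0$ for some $u\in\WA$, and put $h=\A_j^*\psi$. The equation gives $\sum_{i\leq j}\partial_t^ig_{u,i}=0$ for every $u\in\WA$. Equivalently,
\[
(1+\partial_t)^jg_{u,j}=\sum_{i<j}\partial_t^i\Big(\binom ji g_{u,j}-g_{u,i}\Big).
\]
The function $G(t)=\mathbf 1_{t>0}\,t^{j-1}e^{-t}/(j-1)!$ is a fundamental solution of $(1+\partial_t)^j$, and its derivatives of order less than $j$ are integrable. Hence
\[
g_{u,j}=\sum_{i<j}G^{(i)}*\Big(\binom ji g_{u,j}-g_{u,i}\Big).
\]
So $g_{u,j}$ has a continuous representative, and $\langle u,y\rangle\coloneqq g_{u,j}(0)$ is given by integration against an $L_1$ function. That is, $y\in\FA$. Since $\WA$ is translation invariant, $y\neq0$.

\medskip\noindent\textbf{Step 2.} \emph{The jump across the hyperplane.}
Choose a unit vector $e\in\ker\sA(\xi)$ and a ball $D\sbs\R^{n-1}$ containing $\supp h$. Let $\chi=\mathbf 1_D/|D|$, and set
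\[
f_\eps(x',t)=\frac{\mathbf 1_{|t|<\eps}}{2\eps}\,\sgn(t)\,\chi(x')\,e\quad\text{ and }\quad h_\eps(x',t)=\frac{\mathbf 1_{|t|<\eps}}{2\eps}\,h(x').
\]
Let $\varphi\in\FA^{**}$ be a weak$^*$ cluster point of $[f_\eps]$ as $\eps\to0$. By Step 1, $[h_\eps]\to y$ weakly. The parallelogram law now gives, for $s\in\R$,
\begin{equation}\label{eq:smooth}
\|\varphi+sy\|\leq\int_D\frac{|\chi e+sh|+|\chi e-sh|}{2}\,dx'\leq\int_D\sqrt{\chi^2+s^2|h|^2}\,dx'\leq1+Cs^2.
\end{equation}

By \eqref{eq:wave}, the functions $u_\delta=\sgn(t)\mathbf 1_{|t|<\delta}\,e$ lie in $B_{\WA}$. They tend weak$^*$ to zero as $\delta\to0$, while $\langle u_\delta,\varphi\rangle=1$. So $\dist(\varphi,\FA)\geq1$.

Let $P$ be the $L$-projection onto $\FA$. Then
\[
1\geq\|\varphi\|=\|P\varphi\|+\|\varphi-P\varphi\|\geq\|P\varphi\|+1.
\]
Thus $P\varphi=0$ and $\|\varphi+sy\|=1+|s|\,\|y\|$. For small $s\neq0$, this contradicts \eqref{eq:smooth}.
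\end{proof}

\begin{theorem}\label{thm:B}
The space $\FA$ is $L$-embedded if and only if $\ZA$ is a linear subspace $V$ on which $\sA$ vanishes. In this case $\FA=L_1(V;E)$.
\end{theorem}

\begin{proof}
Suppose that $\FA$ is $L$-embedded, and let $V=\spn\ZA$. Every $\eta\in V$ is a finite sum of elements of $\ZA$. Starting from the constants and applying Lemma \ref{lem:mult} repeatedly with sines and cosines, we find that $\cos(x\cdot\eta)\,e\in\WA$ for all $e\in E$. Hence $\sA(\eta)=0$, and in particular $\ZA=V$.

Conversely, suppose that $\ZA=V$ and $\sA|_V=0$. The second condition gives $L_\infty(V;E)\sbs\WA$, and Lemma \ref{lem:diff} gives the reverse inclusion. So $\FA=L_1(V;E)$, which is $L$-embedded because $E$ is finite-dimensional (see \cite[Chapter IV]{HWW}).
\end{proof}

\section{Curved characteristic cones preclude complementability}\label{sec:curv}

\subsection{Curved cones}

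\begin{theorem}\label{thm:c0}
If $Z=\ZA$ is not a finite union of linear subspaces, then $\FA$ contains an isomorphic copy of $c_0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{A curved point.}
The real algebraic set $Z$ has an irreducible component $Z_0$ which is not a linear subspace. The singular set of $Z_0$ and its intersections with the other components are proper algebraic subsets of $Z_0$, so some $\xi_*\in Z_0$ lies in none of them. Near $\xi_*$, the set $Z$ is a smooth manifold of dimension $\dim Z_0$ (see \cite[\S\S2.8 and 3.3]{BCR}).

Denote its tangent spaces, regarded as linear subspaces of $\R^n$, by $T_\xi$, and let $T=T_{\xi_*}$. There are points of $Z\setminus T$ arbitrarily close to $\xi_*$. Indeed, otherwise $Z_0$ would contain an open subset of $T$, and hence all of $T$. Since $Z_0$ is irreducible and has the same dimension as $T$, this would give $Z_0=T$.

\medskip\noindent\textbf{Step 2.} \emph{Choice of frequencies.}
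We choose $v_1,v_2,\dots\in Z$ recursively. Let $D_j$ be the set of sums $\sum_{i\leq j}\theta_iv_i$ with $\theta_i\in\{-1,0,1\}$ not all zero, and let $D_0=\emptyset$. We require that
\begin{equation}\label{eq:freq}
\dist(w,T)>1\ \text{ for }w\in D_j\quad\text{ and }\quad\dist(v_j+w,Z)>1\ \text{ for }w\in D_{j-1}.
\end{equation}
Given $v_1,\dots,v_{j-1}$, pick $\xi\in Z\setminus T$ so close to $\xi_*$ that $\dist(w,T_\xi)>1$ for all $w\in D_{j-1}$. Since $Z$ is a cone, as $t\to\infty$ we have
\[
\dist(t\xi+w,Z)=t\dist(\xi+w/t,Z)\longrightarrow\dist(w,T_\xi).
\]
Moreover, $\dist(t\xi,T)\to\infty$. So $v_j=t\xi$ satisfies \eqref{eq:freq} for $t$ large.

Choose unit vectors $e_j\in\ker\sA(v_j)$. After passing to a subsequence, which preserves \eqref{eq:freq}, there is a unit vector $e$ with $e\cdot e_j\geq1/2$ for all $j$.

\medskip\noindent\textbf{Step 3.} \emph{Riesz products.}
Let $\chi\geq0$ be a Schwartz function with $\int\chi=1$ whose Fourier transform is supported in the unit ball. Put $f_j(x)=\chi(x)\cos(v_j\cdot x)\,e$. Testing against the plane wave $\cos(v_j\cdot x)\,e_j$ gives $\|[f_j]\|\geq1/4$.

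For signs $\eps_1,\dots,\eps_N$, expand
\[
\chi(x)\prod_{j=1}^N\big(1+\eps_j\cos(v_j\cdot x)\big)\,e=\chi(x)e+\sum_{j=1}^N\eps_jf_j(x)+h(x).
\]
The scalar factor on the left is nonnegative. Its integral is $1$, since all elements of $D_N$ have norm greater than $1$. By the second condition in \eqref{eq:freq} and the symmetry of $Z$, the Fourier transform of the Schwartz function $h$ has compact support disjoint from $Z$. So $[h]=0$ by \eqref{eq:spec}, and
\[
\Big\|\sum_{j=1}^N\eps_j[f_j]\Big\|\leq2.
\]
Thus $\sum_j[f_j]$ is a divergent weakly unconditionally Cauchy series. The conclusion follows from the Bessaga--Pe\l czy\'nski theorem.
\end{proof}

\subsection{Finite unions of subspaces}
When $E=\R$ and $\ZA$ is a finite union of subspaces, we shall construct a weak$^*$ continuous projection of $L_\infty(\R^n)$ onto $\WA$. Invariant means give a projection, but not a weak$^*$ continuous one. We use instead an absolutely convergent combination of linear changes of variables, and we find its coefficients first.

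\begin{lemma}\label{lem:lift}
Let $\pi\colon G\to\overline G$ be a surjective homomorphism of abelian groups, and let $G_1,\dots,G_l$ be subgroups of $G$. Suppose that $a\in\ell_1(\overline G)$ has sum zero on each coset of each $\pi(G_i)$. Then $a$ is the push-forward $\pi_*c$ of some $c\in\ell_1(G)$ which has sum zero on each coset of each $G_i$.
\end{lemma}

\begin{proof}
For each $i$, the element $a$ is a norm limit of linear combinations of differences $\delta_{x+g}-\delta_x$ with $g\in\pi(G_i)$. Convolving averages over long progressions $0,g,\dots,Ng$ and lifting them to $G_i$, we find finitely supported probabilities $\sigma_i$ on $G_i$ such that $\|\pi_*\sigma_i*a\|\leq2^{-l-1}\|a\|$.

Choose $c_0\in\ell_1(G)$ with $\pi_*c_0=a$ and $\|c_0\|=\|a\|$, and put
\[
c_1=(\delta_0-\sigma_1)*\dots*(\delta_0-\sigma_l)*c_0.
\]
Then $c_1$ has the required zero sums and $\|c_1\|\leq2^l\|a\|$. We have the identity
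\begin{equation}\label{eq:tele}
\delta_0-(\delta_0-\sigma_1)*\dots*(\delta_0-\sigma_l)=\sum_{i=1}^l(\delta_0-\sigma_1)*\dots*(\delta_0-\sigma_{i-1})*\sigma_i,
\end{equation}
which gives $\|a-\pi_*c_1\|\leq\|a\|/2$. The remainder $a-\pi_*c_1$ again satisfies the hypothesis, so we may iterate and sum the resulting geometric series.
\end{proof}

For finite-dimensional vector spaces $X$ and $Y$, regard the set $\Hom(X,Y)$ of linear maps as a discrete group. Composition extends to a bilinear contractive product between the spaces $\ell_1(\Hom(X,Y))$, determined by $\delta_L\delta_M=\delta_{LM}$. We say that $c\in\ell_1(\Hom(X,Y))$ \emph{kills} a subspace $H\sbs X$ if every map in its support vanishes on $H$. Equivalently, $c=c'\delta_\pi$ for some $c'$, where $\pi\colon X\to X/H$ is the quotient map.

\begin{lemma}\label{lem:unit}
Let $H_1,\dots,H_l$ be subspaces of $X$ with quotient maps $\pi_i\colon X\to X/H_i$. There are $c_1,\dots,c_l\in\ell_1(\Hom(X,X))$ such that $c_i$ kills $H_i$, and such that $r=\delta_I-\sum_ic_i$ satisfies $\delta_{\pi_i}r=0$ for every $i$.
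\end{lemma}

\begin{proof}
We use induction on $l$, simultaneously for all $X$. The case $l=0$ is trivial. Let $l\geq1$, and put $Y=X/H_l$ and $\pi=\pi_l$. Apply the induction hypothesis to the subspaces $H_i\sbs X$ and to the subspaces $\pi(H_i)\sbs Y$, for $i<l$. This gives, respectively,
\[
r'=\delta_{I}-\sum_{i<l}c_i'\quad\text{ and }\quad\overline r=\delta_{I}-\sum_{i<l}\overline c_i.
\]
Since $\overline c_i\delta_\pi$ kills $H_i$ and $\delta_{\pi_i}r'=0$, we have
\begin{equation}\label{eq:rbar}
\overline r\,\delta_\pi r'=\delta_\pi r'.
\end{equation}

The element $\overline r$ has sum zero on the cosets of each $\Hom(Y,\pi(H_i))$, $i<l$. Apply Lemma \ref{lem:lift} to the surjection $\Hom(Y,X)\to\Hom(Y,Y)$ induced by $\pi$, with the subgroups $\Hom(Y,H_i)$. We obtain $s\in\ell_1(\Hom(Y,X))$ with $\delta_\pi s=\overline r$ and $\delta_{\pi_i}s=0$ for $i<l$.

Set $r=(\delta_I-s\delta_\pi)r'$. Then $\delta_{\pi_i}r=0$ for $i<l$, and $\delta_\pi r=0$ by \eqref{eq:rbar}. Finally, $\delta_I-r=\sum_ic_i$, where $c_l=s\delta_\pi$ and $c_i=(\delta_I-s\delta_\pi)c_i'$ for $i<l$.
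\end{proof}

\begin{proposition}\label{prop:flat}
Suppose that $E=\R$ and $\ZA=V_1\cup\dots\cup V_l$, where the $V_i$ are linear subspaces. Then $\WA$ is the range of a weak$^*$ continuous projection on $L_\infty(\R^n)$. If $\ZA\neq\{0\}$, then $\FA$ is isomorphic to $L_1[0,1]$.
\end{proposition}

\begin{proof}
As $E=\R$, the symbol vanishes on each $V_i$, so $L_\infty(V_i)\sbs\WA$. We claim that the sum of these spaces is weak$^*$ dense in $\WA$.

Let $f\in L_1(\R^n)$ annihilate all of them. Then $f$ has integral zero on almost every coset of each $H_i\coloneqq V_i^\perp$. If $\sigma_i$ is the uniform probability on the ball of radius $t$ in $H_i$, it follows that $\|\sigma_i*f\|_1\to0$ as $t\to\infty$. For $u\in\WA$, Lemma \ref{lem:diff} gives $(\delta_0-\sigma_1)*\dots*(\delta_0-\sigma_l)*u=0$. By \eqref{eq:tele},
\[
|\langle u,f\rangle|\leq\|u\|\sum_i2^{i-1}\|\sigma_i*f\|_1\longrightarrow0,
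\]
which proves the claim.

Fix a probability density $\gamma$ on $\R^n$. For a linear map $L$ on $\R^n$, define
\[
S_Lu(x)=\int u\big(a+L(x-a)\big)\,\gamma(a)\,da.
\]
The linear map $(x,a)\mapsto a+L(x-a)$ is surjective, so it pushes $f\otimes\gamma$ forward to an integrable function for each $f\in L_1(\R^n)$. Thus $S_L$ is the adjoint of a contraction on $L_1(\R^n)$.

If $L$ vanishes on $H_i$, then $S_L$ takes values in $L_\infty(V_i)$. If $u\in L_\infty(V_i)$, then $S_Lu$ depends on $L$ only through $\pi_iL$, and $S_Iu=u$.

Let $c=c_1+\dots+c_l$ be given by Lemma \ref{lem:unit}, and put $S=\sum_Lc(L)S_L$. This operator is weak$^*$ continuous, and its range lies in $\sum_iL_\infty(V_i)\sbs\WA$. Since $\delta_{\pi_i}c=\delta_{\pi_i}$, it is the identity on each $L_\infty(V_i)$. By the claim, it is the identity on $\WA$. So $S$ is the required projection, and $\FA$ is isomorphic to a complemented subspace of $L_1[0,1]$.

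If $V_i\neq\{0\}$ and $L$ is the orthogonal projection onto $V_i$, then $S_L$ is a weak$^*$ continuous projection of $\WA$ onto $L_\infty(V_i)$. So $\FA$ also contains a complemented copy of $L_1[0,1]$, and Pe\l czy\'nski's decomposition method finishes the proof.
\end{proof}

\begin{theorem}\label{thm:scalar}
If $E=\R$, then conditions \textup{(1)--(5)} of Theorem C are equivalent.
\end{theorem}

\begin{proof}
Theorem \ref{thm:c0} gives (3)$\Rightarrow$(4). Proposition \ref{prop:flat} gives (4)$\Rightarrow$(5) if $\ZA\neq\{0\}$. If $\ZA=\{0\}$, then $\WA$ consists of the constants by Lemma \ref{lem:diff}, and (5) holds again.

Condition (5) implies (1) and (2), because $L_1[0,1]$ and $\R$ are separable and $L$-embedded. Property (X) implies weak sequential completeness, so (2) implies (3). Finally, a copy of $c_0$ in the separable space $\FA$ is complemented by Sobczyk's theorem. If (1) held, then $c_0$ would be complemented in its bidual, contrary to Phillips' theorem. So (1) implies (3).
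\end{proof}

\end{document}
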